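# Quantum criticality between a superconductor and a stripe antiferromagnet, without a supersolid

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been argued that stripe magnetism can emerge continuously from a superconductor only by way of a phase in which both orders coexist. I show that this is not a general law. I construct a two-dimensional model of spin-1/2 electrons with finite-range interactions in which a uniform superconductor and an easy-axis stripe antiferromagnet meet at a single continuous transition. The critical theory is an exactly solvable array of Luttinger liquids. Its scaling dimensions are bounded for operators of every order and range, and only one symmetric perturbation is relevant. The transition therefore needs one tuning parameter, and it extends into a line as the density is varied. Only charge conservation, time reversal and the crystal symmetries are required. The exponents of both ordered phases follow in closed form.

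## I. Introduction

Superconductivity and stripe order break unrelated symmetries. Zaanen [1] analyzed their competition within Ginzburg-Landau-Wilson (GLW) theory, building on work on supersolids [2] and on coupled spin and charge order [3]. He concluded that a direct transition between them is of first order. Magnetic quantum criticality would then require an antiferromagnetic supersolid, in which both orders are present. Later field theories of the onset of stripe magnetism were set inside the superconducting phase as well [4].

The best known escape from this conclusion is deconfined criticality [5], which has also been formulated for superfluid-insulator transitions [6]. The difficulty is to show that the critical point is stable, meaning that it has just one relevant symmetric operator. For the spin-1/2 transition between Néel and valence-bond order, simulations and the conformal bootstrap now point to a second one [7]. For superconductors, the most advanced proposal is an SU(2) gauge theory of a transition to the Néel state [8]. Monte Carlo results on lattices up to $16\times16$ support it at half filling with particle-hole symmetry [9]. Its stability has not been derived, and at nonzero doping Ref. [9] leaves room for a first-order transition or coexistence.

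Here I give a superconductor-stripe transition whose stability can be checked analytically, for physical spin-1/2 electrons away from half filling. To my knowledge there is no earlier example. Three known ideas enter:

(a) A single electron chain with spin anisotropy has a continuous transition between two spin-gapped liquids. One has singlet pairing correlations and the other has spin density wave correlations [10].

(b) Forward scattering between chains can make interchain tunneling irrelevant. The result is a smectic metal, or sliding Luttinger liquid [11–14].

(c) A staggered arrangement of chains or planes can cancel the coupling between modulated orders [15].

I combine them so that the smectic exists only at the critical point. Once the spin gap opens, a Josephson coupling becomes relevant on one side. On the other side that coupling is forbidden by (c), and a magnetic coupling takes its place. Section II states the result and section III derives it.

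## II. A zero-temperature phase diagram without coexistence

Take a centered rectangular lattice, with chains labeled by $j$ and sites at $x\in\mathbb Z+j/2$. The symmetries imposed are:

- charge conservation;
- time reversal;
- the translations $T_1:(j,x)\to(j,x+1)$ and $T_2:(j,x)\to(j+1,x+\frac12)$;
- the mirror $\Pi: c_{j,x}\to i\sigma^x c_{j,-x}$.

These are the ordinary symmetries of a nonmagnetic crystal with spin-orbit coupling. The Hamiltonian is $H_0+H_f+H_1$, with

$$H_0=-t\sum_{j,x}\left(c^\dagger_{j,x}\,i\sigma^y\,c_{j,x+1}+{\rm h.c.}\right),\tag{1}$$

$$H_1=U\sum_r n_{r\uparrow}n_{r\downarrow}+\sum_{\langle rr'\rangle}\left[J_zS^z_rS^z_{r'}-J\left(c^\dagger_{r\uparrow}c^\dagger_{r\downarrow}c_{r'\downarrow}c_{r'\uparrow}+{\rm h.c.}\right)\right].\tag{2}$$

The bonds $\langle rr'\rangle$ join neighboring chains. The couplings $J$ and $J_z$ are small and positive. The forward scattering $H_f$ is specified in subsection III B.

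Fix a density $0<n<2$ per site, with $n\ne1$. Then $H_f$ can be chosen, with finite range, so that the following holds for small $\delta\propto U-U_c$.

(i) For $\delta<0$ the ground state is a uniform superconductor with a spin gap. It breaks only the charge U(1) symmetry.

(ii) For $\delta>0$ it is a stripe antiferromagnet with no superconducting order. The spins order at $\mathbf Q=(\pi+\pi n,0)$ and the charge at $2\mathbf Q$. At rational $n$ the state is generically a gapped insulator. For $n=1/4$, $\mathbf Q$ is equivalent to $\pm(3\pi/4,\pi)$, so the spin period is eight and the charge period is four.

(iii) Both order parameters and the spin gap vanish continuously at $\delta=0$, with the exponents of Eq. (17).

(iv) These statements survive all sufficiently small short-range perturbations with the symmetries listed above, including ordinary hopping along and between the chains. Such perturbations shift $U_c$ and change the exponents slightly.

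Property (iv) makes the transition generic. It also implies that the critical points form a line $U_c(n)$. Such a line was a central feature of the phase diagram in Ref. [1], but here no coexistence region borders it.

The bounds on scaling dimensions below are exact. To pass from them to the phase diagram I use bosonization and the perturbative renormalization group, with couplings that become arbitrarily small as $\delta\to0$. I do not claim a constructive proof for the lattice Hamiltonian.

## III. Criticality without the supersolid

I first identify the fields and a selection rule (A). I then construct the fixed point (B), examine all its perturbations (C), and follow the flow into the two phases (D).

### A. The fields and their symmetries

Put $l=x-j/2$ and $d_{j,l}=(i\sigma^y)^l c_{j,x}$. Then $H_0$ becomes spin-independent hopping of the $d$ electrons, with $2k_F=\pi n$. Time reversal and $T_2$ keep their form, while

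$$T_1:\ d_{j,l}\to(i\sigma^y)^{-1}d_{j,l+1},\qquad \Pi:\ d_{j,l}\to i\sigma^x(i\sigma^y)^j\,d_{j,-l-j}.\tag{3}$$

In this frame the mirror rotates spins by $\pi$ about $x$ on even chains, and about $z$ on odd chains. The physical spin density is $S^z=\frac12(-1)^l d^\dagger\sigma^zd$.

The right and left movers of $d$, labeled $r=\pm$, are bosonized as

$$\psi_{r\sigma}\propto\exp\tfrac i2\left[\theta_c-r\phi_c+\sigma(\theta_s-r\phi_s)\right].\tag{4}$$

The fields of interest on each chain are [10]

$$\begin{aligned}
P&=\psi_{+\uparrow}\psi_{-\downarrow}-\psi_{+\downarrow}\psi_{-\uparrow}\propto e^{i\theta_c}\cos\phi_s,\\
P'&=\psi_{+\uparrow}\psi_{-\downarrow}+\psi_{+\downarrow}\psi_{-\uparrow}\propto e^{i\theta_c}\sin\phi_s,\\
N&=\textstyle\sum_\sigma\psi^\dagger_{+\sigma}\psi_{-\sigma}\propto e^{i\phi_c}\cos\phi_s,\\
M&=\textstyle\sum_\sigma\sigma\,\psi^\dagger_{+\sigma}\psi_{-\sigma}\propto e^{i\phi_c}\sin\phi_s .
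\end{aligned}\tag{5}$$

Here $P$ is the smooth part of the on-site pair $c_\uparrow c_\downarrow$, and it is the superconducting order parameter. The stripe order parameter is $M$. After a chain-dependent constant is absorbed in $\phi_c$, the spin density contains $e^{-iQ_xx}M_j+{\rm h.c.}$, with $Q_x=\pi+2k_F$.

Inserting Eq. (3) in Eq. (5) shows that $P$ is invariant, while

$$T_1:\ P'_j\to-P'_j,\qquad \Pi:\ P'_j\to(-1)^jP'_j .\tag{6}$$

For instance, on an odd chain the mirror sends $\psi_{+\uparrow}\psi_{-\downarrow}$ to $\psi_{-\uparrow}\psi_{+\downarrow}=-\psi_{+\downarrow}\psi_{-\uparrow}$.

Equation (6) gives the selection rule on which the construction rests: *the Josephson coupling $P^\dagger_jP_{j+1}$ is allowed, but $P'^\dagger_jP'_{j+1}$ is forbidden.* In real space $P'$ alternates in sign along a chain, and the half-spacing shift of the next chain cancels the coupling. The mixed term $P^\dagger_jP'_{j+1}$ is forbidden by $T_1$.

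The magnetic coupling does not cancel. The two interchain bonds at each site give a form factor $2\cos(Q_x/2)=-2\sin(\pi n/2)$, which is negative. Up to positive factors, $H_1$ therefore contains

$$\delta\cos2\phi_{s,j}-J\left(P_j^\dagger P_{j+1}+{\rm h.c.}\right)-J_z\left(M^\dagger_jM_{j+1}+{\rm h.c.}\right).\tag{7}$$

The first term is the backscattering produced by $U$. The mirror keeps the other two coefficients real under any symmetric perturbation.

Next consider the gradient terms. The density $\partial\phi_c$ is fixed by $n$. Time reversal forbids $\partial\theta_c$ and $\partial\phi_s$, and $T_1$ forbids $\partial\theta_s$.

Among the bilinears, $T_1$ forbids spin-charge mixing, and time reversal forbids $\partial\theta_\alpha\partial\phi_\alpha$ for $\alpha=c,s$. The mirror forbids spin bilinears between chains an odd distance apart. The most general quadratic Hamiltonian is thus

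$$H_*=\sum_{\alpha=c,s}\int dx\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,\frac{u_\alpha(q)}{4\pi}\left[K_\alpha(q)|\partial\theta_\alpha|^2+\frac{|\partial\phi_\alpha|^2}{K_\alpha(q)}\right].\tag{8}$$

Here $q$ is the transverse wavenumber. All the functions are even in $q$, and $K_s$ and $u_s$ have period $\pi$. Every member of this family is a fixed point.

### B. The critical smectic

Any smooth positive $K_c$ and $K_s$ with these symmetries can be realized. Let $H_f$ couple each of four $d$-electron operators to itself: the charge density, the charge current, the $z$-spin density and the $z$-spin current.

Along the chains use a smooth positive-definite kernel of range $L\gg1/k_F$. Across the chains use Fourier transforms proportional to $u/K_\alpha-v_F$ for the densities and $uK_\alpha-v_F$ for the currents. For a large enough constant $u$ these are all positive, so $H_f$ favors the uniform state. It transfers only momenta of order $1/L$ and produces Eq. (8). The corrections vanish as $L\to\infty$, and they are among the perturbations treated in subsection C.

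For a single chain the averages of $K$ and $1/K$ are reciprocal. I need to choose them independently, and to do so I let $K(q)$ oscillate rapidly:

$$K_\alpha(q)=F_\alpha(q,\lambda\cos2q).\tag{9}$$

The function $F_\alpha(q,\chi)$ is smooth, positive and $2\pi$-periodic in both arguments. Write $\langle\cdot\rangle_\chi$ for the average over $\chi$.

*The Fourier coefficients of $K_\alpha^{\pm1}$ differ from those of $\langle F_\alpha^{\pm1}\rangle_\chi$ by at most $\eta=O(\lambda^{-1/3})$, uniformly in the Fourier index.*

To see this, expand $F^{\pm1}=\sum_{a,b}F_{ab}e^{iaq+ib\chi}$. The terms with $b=0$ give the average. For $b\neq0$, each Fourier coefficient of $e^{iaq+ib\lambda\cos2q}$ is either zero or a Bessel function $J_k(b\lambda)$ times a phase. The bound $|J_k(y)|\le|y|^{-1/3}$ holds for all integers $k$ [16]. The error is therefore at most $\lambda^{-1/3}\sum|F_{ab}|$, and the sum converges because $F$ is smooth.

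Now pick any $\kappa$ with $0.55\le\kappa\le0.95$, and set $A_0=2.1-\kappa\ge1.15$. I require

$$\begin{aligned}
\langle1/F_c\rangle_\chi&=A(q)\equiv A_0+0.08\cos q,&\qquad\langle F_s\rangle_\chi&=\kappa,\\
\langle F_c\rangle_\chi&=B(q)\equiv A_0+0.04\cos q,&\langle1/F_s\rangle_\chi&=C>20 .
\end{aligned}\tag{10}$$

For the charge sector take

$$F_c=\sqrt{B/A}\;e^{\gamma(q)h(\chi)},\tag{11}$$

where $h$ is smooth and nonzero, $|h|\le1$, and $h(\chi+\pi)=-h(\chi)$. The conditions reduce to $\langle\cosh\gamma h\rangle_\chi=\sqrt{AB}$. Since $AB>1$, this has a unique smooth solution $\gamma(q)>0$.

For the spin sector take

$$\frac1{F_s}=1.02+20\,\frac{1-\rho^2}{1-2\rho\cos\chi+\rho^2}.\tag{12}$$

Then $C=21.02$ for every $\rho\in[0,1)$. As $\rho$ goes from 0 to 1, $\langle F_s\rangle_\chi$ moves continuously from $1/21.02$ to $1/1.02$, so it takes the value $\kappa$.

### C. The perturbations of the critical point

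Apart from the gradient terms of subsection A, a local operator is a combination of vertex operators

$$V=\exp i\sum_j\left(m_j\theta_{c,j}+p_j\phi_{c,j}+s_j\theta_{s,j}+w_j\phi_{s,j}\right),\tag{13}$$

possibly multiplied by gradients. Each gradient adds one to the scaling dimension. Terms with three or more gradients and no vertex factor are irrelevant.

A product of the fermions (4) with integer powers $a_{r\sigma}$ has

$$m=\tfrac12\textstyle\sum a,\quad p=-\tfrac12\sum ra,\quad s=\tfrac12\sum\sigma a,\quad w=-\tfrac12\sum r\sigma a.$$

On each chain these four numbers are all integers or all half-odd integers, and $m-p+s-w=2a_{+\uparrow}$ is even. Charge conservation requires $\sum_jm_j=0$. The class (13) includes tunneling, umklapp and phase-slip processes of every order and range.

The scaling dimension does not depend on the velocities. In terms of Fourier transforms over $j$, it is

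$$\Delta=\frac12\int\frac{dq}{2\pi}\left[\frac{|m|^2}{K_c}+K_c|p|^2+\frac{|s|^2}{K_s}+K_s|w|^2\right].\tag{14}$$

First replace $K_\alpha^{\pm1}$ by the averages (10). This gives

$$\Delta_\infty=\frac12\sum_j\left[A_0(m_j^2+p_j^2)+0.08\,m_jm_{j+1}+0.04\,p_jp_{j+1}+Cs_j^2+\kappa w_j^2\right].\tag{15}$$

If any $s_j\ne0$, then $\Delta_\infty\ge C/8>2.5$. So let all $s_j$ vanish. Then $m_j,p_j,w_j$ are integers with an even sum.

Call a chain on which $V$ acts *elementary* if $|m|+|p|=1$ and $|w|=1$. These are the operators (5), and each contributes $(A_0+\kappa)/2=1.05$ to the diagonal part of Eq. (15). Any other chain on which $V$ acts has $m^2+p^2\ge2$, or $m=p=0$ with $|w|\ge2$, or $|w|\ge3$. By $2|ab|\le a^2+b^2$, each occupied neighbor lowers the effective $A_0$ of a chain by at most $0.04$.

*Three or more chains.* Each chain contributes at least $1.01$, so $\Delta_\infty>3$.

*Two chains.* An elementary chain contributes at least $1.03$. Any other contributes at least $\min(A_0-0.04,\,2\kappa)\ge1.10$. Hence $\Delta_\infty\geq2.13$ unless both are elementary. In that case $\Delta_\infty=2.10$ for nonadjacent chains, and $\Delta_\infty=2.10+0.04\,mm'+0.02\,pp'$ for adjacent ones.

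*One chain.* Charge conservation gives $m=0$. If $|p|=1$, the operator acquires the phase $e^{\pm2\pi in}\neq1$ under $T_1^2$, so it is forbidden, with or without gradients. If $|p|\ge2$, then $\Delta_\infty\ge2A_0\ge2.3$. If $p=0$ and $|w|\geq4$, then $\Delta_\infty\ge8\kappa\geq4.4$. This leaves $\cos2\phi_s$ and $\sin2\phi_s$, and the sine is odd under $T_1$. Multiplying either by a gradient gives at least $2\kappa+1\ge2.10$.

With the selection rules of subsection A, the complete list of symmetric perturbations of the family (8) is:

| Operator | $\Delta_\infty$ |
|---|---|
| $\cos2\phi_{s,j}$ | $2\kappa<2$ |
| $P_j^\dagger P_{j+1}$ | $2.06$ |
| $M_j^\dagger M_{j+1}$ and $N_j^\dagger N_{j+1}$ | $2.08$ |
| all others | $\ge2.10$ |

It remains to show that one finite $\lambda$ works for all operators at once. The four functions $K_\alpha^{\pm1}$ are bounded below by a constant $c_0>0$ that does not depend on $\lambda$. Let $v$ be the list of all coefficients in Eq. (13).

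If $\|v\|_2^2>6/c_0$, Eq. (14) gives $\Delta>3$ directly. Otherwise, since each nonzero entry has modulus at least $1/2$, we have $\|v\|_1\le2\|v\|_2^2\le12/c_0$. The uniform estimate of subsection B then gives

$$|\Delta-\Delta_\infty|\le\tfrac12\,\eta\,(12/c_0)^2,\tag{16}$$

however far apart the chains in $V$ are. Choose $\lambda$ so that this error is below $10^{-3}$. The table then holds to that accuracy.

A small uniform relative change of $K_\alpha(q)$ changes every $\Delta$ by a comparably small relative amount. The ordering in the table therefore holds on an open set of fixed points. In particular, the transverse couplings in $H_f$ can be replaced by trigonometric polynomials, which gives them finite range.

This establishes stability. Small symmetric perturbations move the system within the family (8) or decay, with the single exception of $\delta$. The critical Hamiltonians form a surface of codimension one.

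### D. Superconductor and stripes

Below, a bar denotes the average over $q$, and energies are in units of the cutoff. Decimal exponents carry the error allowed after Eq. (16).

*The spin gap.* The coupling $\delta$ has dimension $2\bar K_s$. It pins $\phi_s$ on every chain at the scale

$$\Omega_s\sim|\delta|^\nu,\qquad \nu=\frac1{2-2\bar K_s}.$$

For $\delta<0$ the minimum is at $\phi_s=0$, so $\langle\cos\phi_s\rangle\sim\Omega_s^{\bar K_s/2}$ and $\langle\sin\phi_s\rangle=0$. For $\delta>0$ it is at $\phi_s=\pi/2$, and the roles are exchanged. This step breaks no symmetry, since shifting $\phi_s$, $\phi_c$ and $\theta_c$ together by $\pi$ leaves the fermions unchanged.

At the scale $\Omega_s$, an irrelevant coupling has shrunk to $\Omega_s^{\Delta-2}$. The Josephson coupling is of order $\Omega_s^{0.06}$, and the nearest-chain density wave couplings are of order $\Omega_s^{0.08}$. All other couplings are at most of order $\Omega_s^{0.10}$, and products of two or more are at most of order $\Omega_s^{0.12}$. The gapped spin sector can therefore be eliminated perturbatively in these couplings.

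*The charge sector.* What remains is the charge part of Eq. (8), perturbed by the operators (13) with $s=w=0$ and integer $m,p$. Let $W=\sum_j(m_j^2+p_j^2)$.

Operators with $W=1$ violate charge or momentum conservation. For $W=2$, Eq. (15) gives a dimension of at least $A_0$, with two exceptions:

$$\cos(\theta_{c,j}-\theta_{c,j+1}):\quad \Delta_P=\overline{(1-\cos q)/K_c}\simeq A_0-0.04,$$

$$\cos(\phi_{c,j}-\phi_{c,j+1}):\quad \Delta_M=\overline{(1-\cos q)K_c}\simeq A_0-0.02 .$$

For $W\ge3$ the dimension is at least $\frac32(A_0-0.08)>A_0$. Any allowed vertex operator multiplied by a gradient is irrelevant. The estimate (16) applies here too, so $\Delta_P<\Delta_M<2$, and all other allowed vertex operators lie above $\Delta_M$.

The two couplings in Eq. (7) are thus dangerously irrelevant. They decay at the critical point, but grow once their spin factors are frozen.

*The side $\delta<0$.* Here $e^{i\theta_c}$ represents $P$, and the Josephson coupling is present. It has both the largest initial value and the smallest dimension. Its coefficient is $J\langle\cos\phi_s\rangle^2\sim\Omega_s^{\bar K_s}$, so it reaches strong coupling at

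$$\Omega_P\sim\Omega_s^{\bar K_s/(2-\Delta_P)}\ll\Omega_s .$$

At that scale every competing coupling is still suppressed by a positive power of $\Omega_s$. The differences $\theta_{c,j}-\theta_{c,j+1}$ lock at zero, as in any array of Josephson-coupled spin-gapped chains [17].

The phase mode has $\omega^2=u^2k^2+{\rm const}\times\Omega_P^2(1-\cos q)/K_c(q)$. Its zero-point fluctuations are infrared finite, and

$$\langle P\rangle\sim\Omega_s^{\bar K_s/2}\;\Omega_P^{\,\overline{1/K_c}\,/2}.$$

Operators containing $\phi_c$ now create vortices, so there is no density wave order. The pair field $P$ is invariant under the space group. This is statement (i).

*The side $\delta>0$.* Here $e^{i\theta_c}$ represents $P'$. By Eq. (6), the nearest-chain Josephson term is absent to all orders. Josephson terms between more distant chains are allowed, but they start at $\Omega_s^{0.10}$ or less and have dimension at least $A_0$.

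The magnetic coupling therefore has both the largest initial value and the smallest dimension. It locks $\phi_{c,j}-\phi_{c,j+1}$ at the scale $\Omega_M\sim\Omega_s^{\bar K_s/(2-\Delta_M)}$, and

$$\langle M\rangle\sim\Omega_s^{\bar K_s/2}\;\Omega_M^{\,\bar K_c/2}.$$

The harmonic $e^{2i\phi_c}$ also acquires an expectation value. This is charge order at $2\mathbf Q$, slaved to the spin order as in Ref. [3]. Every charged operator creates a gapped soliton, so there is no superconducting order.

At irrational $n$ a gapless sliding mode of the stripes remains. At rational $n$ a lock-in term is allowed, for example $M^{16}+{\rm h.c.}$ at $n=1/4$. In the ordered phase it gaps the sliding mode for any nonzero coefficient. The order is collinear for Eqs. (1) and (2), and general spin-orbit perturbations can add a small transverse component at the same wavevector. This is statement (ii).

*Exponents.* Write $\Omega_{P,M}\sim|\delta|^{\nu_{P,M}}$, $\langle P\rangle\sim|\delta|^{\beta_P}$ and $\langle M\rangle\sim\delta^{\beta_M}$. Collecting the powers gives

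$$\begin{aligned}
\nu_P&=\frac{\nu\bar K_s}{2-\Delta_P},&\qquad\beta_P&=\tfrac12\left(\nu\bar K_s+\nu_P\,\overline{1/K_c}\right),\\
\nu_M&=\frac{\nu\bar K_s}{2-\Delta_M},&\beta_M&=\tfrac12\left(\nu\bar K_s+\nu_M\,\bar K_c\right).
\end{aligned}\tag{17}$$

For $\kappa=0.6$ these are $\nu\simeq1.25$, $\beta_P\simeq1.42$ and $\beta_M\simeq1.46$. The singular part of the energy density scales as $\Omega_s^2\sim|\delta|^{2\nu}$ with $\nu>1$, so its first two derivatives are continuous.

This proves statement (iii) at the level announced in section II. Statement (iv) follows because the argument used only the symmetries, the strict inequalities between dimensions, and the signs of $J$ and $J_z$.

*A check on the ordered phases.* One might worry that the oscillations of $K(q)$ spoil the locking at strong coupling. A correlation inequality of Fröhlich and Park [18] addresses this. Take a regularized Gaussian action perturbed by terms $-z_a\cos f_a$, with $z_a\ge0$ and $f_a$ linear in the fields. Then the expectation of the cosine of any linear form cannot decrease when the Gaussian action is made stiffer.

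On either side, the action with $\delta$ and the leading interchain coupling has this form. For $\delta>0$ one first shifts $\phi_s$ by $\pi/2$.

Choose $\kappa=0.95$ and let $h$ be close to a square wave. Since $\sqrt{AB}<1.21<\cosh(\ln1.9)$, Eq. (11) gives $0.51<K_c(q)<1.95$. Equation (12) gives $K_s(q)<0.99$.

The order is then at least as strong as in an array with constant $K_s=0.99$ and constant $K_c=0.51$ (for $\delta<0$) or $K_c=1.95$ (for $\delta>0$). These comparison systems have no interchain forward scattering. They are the standard spin-gapped arrays with a relevant interchain coupling, which order [17].

## IV. Conclusions

A superconductor and a stripe antiferromagnet can share a continuous phase boundary in two dimensions, and that boundary can be stable. The supersolid required in Ref. [1] is a consequence of the GLW assumption made there. It does not follow from the symmetries of the two phases. In the present example both order parameters are composites of spin and charge fields, and the critical theory cannot be written in terms of the order parameters alone.

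The mechanism has three signatures. First, the spin gap closes more slowly than the ordering scale on either side. Second, at criticality the spin response has $\omega/T$ scaling,

$$\chi''(Q_x,\omega,T)=T^{\bar K_c+\bar K_s-2}\,\Phi(\omega/T),$$

with $z=1$ along the chains. Third, a shear that breaks the mirror allows $P'^\dagger_jP'_{j+1}$. A narrow pair density wave phase then appears on the magnetic side.

The example has clear limits, and I do not offer it as a model of a particular cuprate.

- The lattice is orthorhombic, the spins have an easy axis, and the superconductor has no nodes. Full SU(2) spin symmetry would add marginal couplings between spin currents, which I have not treated.
- My estimates require a very large $\lambda$. The interactions then have a long, though finite, range, and the open set of Hamiltonians is small.
- The static spin susceptibility stays finite at criticality, because $\bar K_c+\bar K_s>2$. The nearly singular response of Ref. [19] is therefore not explained.

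Three related lines of work deserve comment.

(i) *Smectic metals* [11–14]. In these studies the superconductor and the crystal are separated by a metallic phase, or compete through two couplings that are both relevant. Here both couplings are irrelevant on a surface of codimension one, and the sign of $\delta$ decides which of them is revived. Reference [14] tests a restricted set of operators, so I have given the full count for the fixed point used here. That count follows the view of perturbations as lattice vectors used for one-dimensional perfect metals [20]. Sliding phases in classical layered models have been questioned on the ground that the renormalization group neglects the compactness of the phase [21]. In Eq. (13) compactness is included through phase slips of all orders.

(ii) *Deconfined criticality* [5–9]. The role of dangerously irrelevant couplings is borrowed from that theory. Its candidate fixed points are isotropic and accommodate SU(2) spins, which mine does not. In exchange, the present fixed point has a known operator spectrum and needs neither half filling nor a large number of flavors.

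(iii) *Other Landau-forbidden transitions.* Controlled examples exist in one dimension [22], where true superconducting order is impossible, and in gauge theories in three space dimensions [23]. Fixed-point annihilation has been proposed as another route [24]. The present construction gives such a transition in two dimensions, between the two phases considered in Ref. [1].
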